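# Four test functions prove the limit theorems for the general stochastic rumour

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebensztayn, Machado and Rodríguez proved a law of large numbers and a bivariate central limit theorem for the final state of a rumour model that contains the Daley–Kendall and Maki–Thompson models. We give a short, self-contained proof. It applies one telescoping identity to four explicit functions and uses no limit theorem for processes or martingales. The covariance matrix is computed by hand. The proof also removes the restriction $0\le\theta\le1$ in the original theorem.

## 1. The theorem

A population of $N+1$ people contains $X$ ignorants, $U$ uninterested individuals and $Y$ spreaders. The others are stiflers. The continuous-time Markov chain $(X,U,Y)$ starts at $(N,0,1)$ and has the following jumps.

| jump | rate |
|---|---|
| $\ell_1=(-1,0,1)$ | $\lambda\delta XY$ |
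| $\ell_2=(-1,1,0)$ | $\lambda(1-\delta)XY$ |
| $\ell_3=(0,0,-2)$ | $\lambda\theta_1Y(Y-1)/2$ |
| $\ell_4=(0,0,-1)$ | $\lambda\theta_2Y(Y-1)+\lambda\gamma Y(N+1-X-Y)$ |

We assume
$$\lambda,\gamma>0,\qquad 0<\delta\le1,\qquad \theta_1,\theta_2\ge0,\qquad \theta_1+\theta_2>0. \tag{1}$$
The total rate is positive while $Y\ge1$, and every jump lowers $2X+Y$. So $Y$ reaches $0$ after at most $2N+1$ jumps. Let $X_{\rm fin},U_{\rm fin}$ be the values of $X,U$ at that moment.

Put
$$\theta=\theta_1+\theta_2-\gamma,\qquad \kappa=3\theta_1+2\theta_2-4\gamma,\qquad c=\gamma+\delta,\qquad d=\gamma+\delta\theta .$$
Since $\theta>-\gamma$, we have $d>0$. For $x>0$ define
$$F(x)=\int_x^1 s^{-\theta-1}(cs-\gamma)\,ds,\qquad f(x)=x^\theta F(x).$$
Explicitly,
$$f(x)=\frac{d\,x^\theta-c\theta x-\gamma(1-\theta)}{\theta(1-\theta)}\qquad(\theta\ne0,1),$$
while $f(x)=c(1-x)+\gamma\log x$ for $\theta=0$, and $f(x)=-\gamma(1-x)-cx\log x$ for $\theta=1$.

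The function $F$ increases strictly on $(0,\gamma/c]$ and then decreases strictly to $F(1)=0$. Its limit at $0$ is $-\infty$ if $\theta\ge0$, and $d/(\theta(1-\theta))<0$ if $\theta<0$. Hence $F$, and so $f$, has exactly one zero $x_\infty$ in $(0,1)$, and $x_\infty<\gamma/c$. Set
$$u_\infty=(1-\delta)(1-x_\infty),\qquad A=\frac{x_\infty}{\gamma-cx_\infty},\qquad B=\frac{\gamma\delta u_\infty}{d},$$
$$D=\int_{x_\infty}^1\Big(\frac{x_\infty}{s}\Big)^{2\theta}\Big(2\delta+\kappa\,\frac{f(s)}s\Big)\,ds. \tag{2}$$

**Theorem.** *Assume (1). As $N\to\infty$, $(X_{\rm fin},U_{\rm fin})/N\to(x_\infty,u_\infty)$ in probability, and*
$$\sqrt N\Big(\frac{X_{\rm fin}}N-x_\infty,\ \frac{U_{\rm fin}}N-u_\infty\Big)$$
*converges in distribution to the centred normal law with covariances*
$$\begin{aligned}
\Sigma_{11}&=x_\infty(1-x_\infty)+A^2D,\\
\Sigma_{12}&=-(1-\delta)\Sigma_{11}+AB,\\
\Sigma_{22}&=(1-\delta)^2\Sigma_{11}+(1-\delta)\big(\delta(1-x_\infty)-2AB\big).
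\end{aligned} \tag{3}$$
*In closed form,*
$$D=\begin{cases}\dfrac{C(1-x_\infty)}{2(2\theta-1)d^2},&\theta\ne\frac12,\\[3mm]
\dfrac{2\gamma}{c^2}\Big[\kappa\delta(2\gamma+\delta)-2\gamma(\delta-\kappa c)\log\dfrac\gamma c\Big],&\theta=\frac12,\end{cases} \tag{4}$$
*where*
$$C=c^2\big(4\delta\theta^2-\kappa(\gamma+2\delta\theta)\big)x_\infty+\kappa\gamma c\big(\gamma+\delta(2\theta-1)\big)-4\delta\gamma^2(1-\theta)^2 .$$

For $0\le\theta\le1$, this is exactly Theorems 2.4 and 2.5 of Lebensztayn, Machado and Rodríguez [7].

## 2. Previous work and what is new

**Previous work.** The classical models are due to Daley and Kendall [3] and to Maki and Thompson [8]. Both have $\delta=1$ and $\theta=0$. Sudbury [10] proved the law of large numbers for the Maki–Thompson model, and Duan and Ganesh [4] extended his argument to repeated stifling. Watson [12] used martingales to prove asymptotic normality for both models when the initial proportion of spreaders is not negligible. Pittel [9] proved it for the Daley–Kendall model with one initial spreader. For the Maki–Thompson model, an exact formula for the final distribution also gives large and moderate deviations [6, 11]. A recent account of this literature is in [2, §2].

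For the general model, the only proof I know is that of [7]. After a random time change, it invokes the theory of density dependent chains in Ethier and Kurtz [5, Ch. 11]. That theory supplies a functional law of large numbers, a functional central limit theorem, and a theorem on exit points built on both. The covariance then comes from a $3\times3$ matrix differential equation and a matrix integral. This calculation has four cases, and [7] summarises it and recommends software for it.

**What is new.**

1. The proof below needs none of those three theorems. It also needs no martingale central limit theorem, maximal inequality or Gronwall estimate, and it never studies the extinction time. Beyond calculus and the Chebyshev and Cauchy–Schwarz inequalities, it uses only Lévy's continuity theorem and Slutsky's lemma.
2. It includes a proof that the rumour is unlikely to die at the very start. The limiting path begins on the absorbing boundary, so the uniform convergence of paths used in [7] does not by itself exclude this.
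3. The variance is given for all $\theta$ by the single integral (2). Cases arise only when this integral is evaluated.
4. The hypothesis $0\le\theta\le1$ is weakened to $\theta_1+\theta_2>0$. This is exactly the condition for the spreaders to disappear almost surely. If $\theta_1=\theta_2=0$, then with probability $\delta^N$ everybody becomes a spreader and remains one.

**Credit for ideas.** Following the first integrals of the deterministic model is Daley and Kendall's "diffusion of arbitrary constants" [3], developed by Barbour [1]. Exponentiating such integrals to obtain approximate martingales is in the spirit of Pittel [9]. Locating the final state by a second moment, and then excluding the trivial root, follows Sudbury [10]. The function in Step 3 is the usual gambler's ruin function. The simplification comes from using the number of ignorants as the clock and working only with expectations at the final state.

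## 3. Proof of convergence

### The telescoping identity

Let $N\ge4/x_\infty$ and use the coordinates
$$v=(x,u,y)=\Big(\frac XN,\frac UN,\frac{Y-1}N\Big).$$
Let $v_0=(1,0,0),v_1,v_2,\dots$ be the successive states of the chain. Call a state *live* if $Y\ge1$ and $x>x_\infty/2$. Live states satisfy $0\le y\le1-x$.

Let $T\le2N+1$ be the first index at which the state is not live, and let $\mathcal E=\{Y_T=0\}$. On $\mathcal E$, the state $v_T$ is the final state.

All live states $v$ and their neighbours $v+\ell_j/N$ lie in the box $[x_\infty/4,1]\times[0,1]\times[-1,1]$. The functions to which we apply Taylor's formula are smooth on this box. The constants in $O(\cdot)$ are therefore independent of $N$ and of the state.

Divide the rates by $\lambda XY$. From a live state, the chain then moves by $\ell_j/N$ with probability proportional to $w_j$, where
$$w_1=\delta,\qquad w_2=1-\delta,\qquad w_3=\frac{\theta_1y}{2x},\qquad w_4=\frac{\theta_2y+\gamma(1-x-y)}x .$$
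For live $v$ and any function $g$, put
$$Lg(v)=N\sum_j w_j(v)\big[g(v+\ell_j/N)-g(v)\big],\qquad
\mu(v)=\frac{\mathbb E\,\#\{k<T:v_k=v\}}{N\sum_jw_j(v)}.$$
Write $g(v_T)-g(v_0)=\sum_{k<T}\big(g(v_{k+1})-g(v_k)\big)$ and condition each term on the past. This gives Dynkin's formula
$$\mathbb E\,g(v_T)-g(v_0)=\int Lg\,d\mu, \tag{5}$$
where the integral is a finite sum over live states.

### Two quantities with no drift

Define
$$H=x^{-\theta}y-F(x)=x^{-\theta}\big(y-f(x)\big),\qquad K=u-(1-\delta)(1-x).$$
Both vanish at $v_0$. At extinction $y=-1/N$, so $H$ is nearly $-F(x)$. We will read the final state from $H$ and $K$.

Write $\partial_j=\ell_j\cdot\nabla$ and
$$m=2w_3+w_4=\frac{\theta y+\gamma(1-x)}x .$$
Since $\partial H/\partial x=-x^{-\theta}(m-\delta)$ and $\partial H/\partial y=x^{-\theta}$, we have
$$\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
x^\theta\,\partial_jH&m-\delta+1&m-\delta&-2&-1\\
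\partial_jK&\delta-1&\delta&0&0
\end{array} \tag{6}$$
It follows that
$$\sum_jw_j\,\partial_jH=\sum_jw_j\,\partial_jK=0,\qquad \sum_jw_j\,\partial_jx=-1. \tag{7}$$

We now apply (5) to four functions.

### Step 1. The function $x$

We have $Lx=-1$. By (5), the total mass of $\mu$ is $1-\mathbb E\,x_T\le1$.

### Step 2. The function $xH^2$

Taylor's formula and (7) give $L(xH^2)=-H^2+O(1/N)$. By (5) and Step 1,
$$\mathbb E\big[x_TH(v_T)^2\big]+\int H^2\,d\mu=O(1/N). \tag{8}$$
Since $x_T\ge x_\infty/4$, it follows that $H(v_T)\to0$ in probability.

Outside $\mathcal E$ we have $y_T\ge0$ and $x_T\le x_\infty/2$, so $H(v_T)\ge-F(x_\infty/2)>0$. On $\mathcal E$ we have $y_T=-1/N$. Therefore
$$\mathbb P(\mathcal E)\to1,\qquad F(x_T)=-H(v_T)+O(1/N)\ \text{ on }\mathcal E. \tag{9}$$
In particular, $F(x_T)\to0$ in probability. The only zeros of $F$ on $[x_\infty/4,1]$ are $x_\infty$ and $1$. So the distance from $x_T$ to $\{x_\infty,1\}$ tends to $0$ in probability.

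### Step 3. The function $r^Y\mathbf 1_{\{x>1-\varepsilon\}}$

This step excludes the zero at $1$. Fix $r\in(0,1)$. At live states,
$$w_3+w_4\le m\le(\gamma+|\theta|)\,\frac{1-x}x.$$
So there is an $\varepsilon>0$, independent of $N$, such that at every live state with $x>1-\varepsilon$,
$$L(r^Y)=Nr^Y\big[-\delta(1-r)+w_3(r^{-2}-1)+w_4(r^{-1}-1)\big]\le0 .$$

Let $g=r^Y\mathbf 1_{\{x>1-\varepsilon\}}$. Where $x>1-\varepsilon$, we have $Lg\le L(r^Y)\le0$. Elsewhere $Lg=0$, because $x$ never increases. By (5),
$$\mathbb P(\mathcal E,\ x_T>1-\varepsilon)\le\mathbb E\,g(v_T)\le g(v_0)=r .$$
Together with Step 2, this gives $\limsup_N\mathbb P(|x_T-x_\infty|>t)\le r$ for every $t>0$. Since $r$ is arbitrary,
$$x_T\to x_\infty\quad\text{in probability}. \tag{10}$$

### Step 4. An exponential

Fix $\alpha,\beta\in\mathbb R$ and let $h=\alpha H+\beta K$. By (6), the sum $\sum_jw_j(\partial_jh)^2$ equals
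$$\sigma(x,y)=\alpha^2x^{-2\theta}\Big(m^2+m+\delta(1-\delta)+\frac{\theta_1y}x\Big)+\delta(1-\delta)\big(\beta^2-2\alpha\beta x^{-\theta}\big). \tag{11}$$
Take
$$g=\exp\Big(i\sqrt N\,h+\tfrac12Q(x)\Big),\qquad Q(x)=\int_x^1\sigma(s,f(s))\,ds .$$
Then $g(v_0)=1$, and $|g|$ is bounded on the box uniformly in $N$. Taylor's formula, applied to $h$, $Q$ and the exponential, gives
$$\frac{g(v+\ell_j/N)}{g(v)}=1+\frac{i\,\partial_jh}{\sqrt N}+\frac{\partial_jQ-(\partial_jh)^2}{2N}+O(N^{-3/2}).$$
By (7), $\sum_jw_j\partial_jh=0$ and $\sum_jw_j\partial_jQ=-Q'(x)=\sigma(x,f(x))$. Hence
$$Lg=\tfrac12\,g\,\big[\sigma(x,f(x))-\sigma(x,y)\big]+O(N^{-1/2})=O\big(|H|+N^{-1/2}\big).$$
The last step holds because $\sigma$ is smooth for $x>0$ and $y-f(x)=x^\theta H$.

Step 1, (8) and the Cauchy–Schwarz inequality give $\int|H|\,d\mu=O(N^{-1/2})$. So (5) yields
$$\mathbb E\Big[e^{i\sqrt N\,h(v_T)}\,e^{Q(x_T)/2}\Big]=1+O(N^{-1/2}).$$
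By (10) and bounded convergence, $e^{Q(x_T)/2}\to e^{Q(x_\infty)/2}$ in $L^1$. Therefore
$$\mathbb E\,e^{i\sqrt N\,h(v_T)}\to e^{-Q(x_\infty)/2}.$$
Here $Q(x_\infty)$ is a quadratic form in $(\alpha,\beta)$. By Lévy's continuity theorem, $\sqrt N\,(H(v_T),K(v_T))$ converges in distribution to a centred normal vector $(\zeta,\eta)$ with
$$\operatorname{Var}(\alpha\zeta+\beta\eta)=\int_{x_\infty}^1\sigma(s,f(s))\,ds. \tag{12}$$

### Conclusion

Put $z=x_\infty^\theta$, so that $F'(x_\infty)=1/(Az)\neq0$. By (10),
$$F(x_T)=\big(F'(x_\infty)+o_{\mathbb P}(1)\big)(x_T-x_\infty).$$
Combining this with (9) and the definition of $K$, we obtain
$$\sqrt N(x_T-x_\infty)=-Az\sqrt N\,H(v_T)+o_{\mathbb P}(1),\qquad u_T-u_\infty=K(v_T)-(1-\delta)(x_T-x_\infty).$$
Since $\mathbb P(\mathcal E)\to1$, Slutsky's lemma gives
$$\sqrt N\Big(\frac{X_{\rm fin}}N-x_\infty,\ \frac{U_{\rm fin}}N-u_\infty\Big)\Rightarrow\big(\xi,\ \eta-(1-\delta)\xi\big),\qquad \xi=-Az\zeta. \tag{13}$$
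This proves asymptotic normality, and hence the law of large numbers. It remains to evaluate the integral (12).

## 4. The covariance

In this section $x$ stands for $x_\infty$, and $z=x^\theta$ as above. By (13), the formulas (3) follow from
$$\operatorname{Var}\eta=\delta(1-\delta)(1-x),\qquad \operatorname{Cov}(\xi,\eta)=AB,\qquad \operatorname{Var}\xi=x(1-x)+A^2D .$$
The first of these is immediate from (11) and (12).

### The covariance of $\xi$ and $\eta$

Let $a=z\int_x^1s^{-\theta-1}ds$ and $b=z\int_x^1s^{-\theta}ds$. For every $\theta$,
$$\theta a=1-z,\qquad (1-\theta)b=z-x,$$
and the equation $F(x)=0$ says $cb=\gamma a$. Add the two displayed equations and use $d=c\theta+\gamma(1-\theta)$. This gives
$$a=\frac{c(1-x)}d,\qquad b=\frac{\gamma(1-x)}d. \tag{14}$$
By (11) and (12), $\operatorname{Cov}(\xi,\eta)=A\delta(1-\delta)b=AB$.

### The variance of $\xi$

For a function $P(s)$, write
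$$\langle P\rangle=z^2\int_x^1s^{-2\theta}P(s)\,ds,\qquad P^*=P'-\frac{2\theta}sP .$$
Since $s^{-2\theta}P^*=(s^{-2\theta}P)'$, we have
$$\langle P^*\rangle=z^2P(1)-P(x). \tag{15}$$

The definition of $f$ gives
$$sf'=\theta f+\gamma-cs,\qquad sf''=(\theta-1)f'-c,\qquad f(x)=f(1)=0,\qquad f'(x)=1/A .$$
In particular, $m=f'+\delta$ along the curve $(s,f(s))$. So (11) and (12) give $\operatorname{Var}\xi=A^2\langle R\rangle$, where
$$R=f'^2+(1+2\delta)f'+2\delta+\theta_1f/s .$$

The two differential equations for $f$ give
$$\begin{aligned}
\big[-s(1-s)f'^2\big]^*&=f'^2+2c(1-s)f',\\
\big[(1-2\gamma+2cs)f\big]^*&=(1-2\gamma+2cs)f'+\big(2(1-2\theta)cs-2\theta(1-2\gamma)\big)f/s,\\
\big[(1-2\theta)f^2\big]^*&=2(1-2\theta)(\gamma-cs)f/s .
\end{aligned}$$
Let $P$ be the sum of the three functions in square brackets. Adding the three lines,
$$P^*=f'^2+(1+2\delta)f'+2(\gamma-\theta)f/s .$$
Since $\theta_1-2(\gamma-\theta)=\kappa$, this says $R=P^*+2\delta+\kappa f/s$. Also $P(1)=0$ and $P(x)=-x(1-x)/A^2$. By (15) and (2),
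$$\operatorname{Var}\xi=x(1-x)+A^2D .$$
This proves (3) for all parameters at once.

### The closed form of $D$

We have $D=2\delta J+\kappa I$, where $J=\langle1\rangle$ and $I=\langle f/s\rangle$. Apply (15) to the functions $s$, $1$ and $f$:
$$(1-2\theta)J=z^2-x,\qquad 2\theta\langle1/s\rangle=1-z^2,\qquad \theta I=\gamma\langle1/s\rangle-cJ. \tag{16}$$
Put $p=c\theta$ and $q=\gamma(1-\theta)$, so that $d=p+q$. By (14), $z=1-\theta a=(px+q)/d$. Thus
$$d^2(z^2-x)=(1-x)(q^2-p^2x),\qquad d^2(1-z^2)=p(1-x)(p+px+2q). \tag{17}$$

*Suppose $\theta\ne\frac12$.* We claim that
$$J=\frac{(1-x)(p^2x-q^2)}{(2\theta-1)d^2},\qquad
I=\frac{c(1-x)\big[\gamma(\gamma+\delta(2\theta-1))-c(\gamma+2\delta\theta)x\big]}{2(2\theta-1)d^2}. \tag{18}$$
The formula for $J$ is immediate from (16) and (17). The same equations give
$$2\theta^2I=\gamma(1-z^2)-2pJ=\frac{p(1-x)}{(2\theta-1)d^2}\Big[\gamma(2\theta-1)(p+px+2q)-2p^2x+2q^2\Big].$$
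In the last bracket, the coefficient of $x$ is $-\theta c(\gamma+2\delta\theta)$ and the constant term is $\theta\gamma(\gamma+\delta(2\theta-1))$. This proves the formula for $I$ when $\theta\ne0$.

When $\theta=0$, we have $\gamma/s=f'+c$, and so
$$\gamma I=\int_x^1f\,(f'+c)\,ds=-c\int_x^1sf'\,ds=c\int_x^1(cs-\gamma)\,ds=\tfrac12c(1-x)(cx+\delta-\gamma).$$
This also agrees with (18). Substituting (18) into $D=2\delta J+\kappa I$ gives the first line of (4).

*Suppose $\theta=\frac12$.* Then $z^2=x$, so (17) gives $x=(\gamma/c)^2$. Direct integration gives $J=-x\log x$, and (16) gives $I=2\gamma(1-x)-2cJ$. Hence
$$D=2\kappa\gamma(1-x)-2(\delta-\kappa c)\,x\log x,$$
which is the second line of (4). The theorem is proved. $\qquad\blacksquare$
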